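# Finite-size correction beyond the Casimir energy for the open XXZ chain with general nondiagonal boundary terms at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the open spin-1/2 XXZ chain with $N$ spins, anisotropy $\cos(\pi/\nu)$, $\nu=4,5,\dots$, and arbitrary boundary fields with nonzero transverse components. We prove the $1/N$ formula for its lowest levels and compute the next term in closed form. This term is generically of order $N^{-1-2/(\nu-1)}$. For frustrated fields the two lowest levels are split at order $N^{-1-1/(\nu-1)}$, and we find that amplitude too. The boundary parameters are unconstrained, and no distribution of Bethe roots is assumed.

## 1 Introduction

The open spin-1/2 XXZ chain is a basic lattice model of boundary critical behaviour. With diagonal boundary terms it is solved by the Bethe ansatz [2, 3], and its $1/N$ corrections are well known [4]. Nondiagonal terms break the $U(1)$ symmetry. The spectrum is then described by functional relations at roots of unity [5, 6], by the off-diagonal Bethe ansatz [7], or by separation of variables [8]. None of these descriptions is easy to use at large $N$.

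The Casimir energy has been computed for constrained boundary parameters [9] and for special families [1, 10]. Unconstrained parameters were approached in [11] through a sequence of special anisotropies. These computations start from an assumed pattern of Bethe roots. In particular, Murgan [1] studied two parallel transverse fields at even $\nu$ and obtained
$$c_{\rm eff}=1-\frac{6\nu}{\nu-1}N_H^2 ,\tag{1.1}$$
where the lowest state has $N_H=0$ for odd $N$ and $N_H=1$ for even $N$.

This limit is approached very slowly. For $\nu=4$ and $N=64$ the value found in [1] is $-4.19$, against a limit of $-7$. Field theory suggests the reason: a transverse field drives the boundary to a fixed point with a weakly irrelevant operator [12, 13, 14]. It predicts the exponent of the correction, but the amplitude depends on the lattice. Exact amplitudes of subleading terms are known for closed chains [15, 16] and for diagonal boundaries [17]. We know of none for unconstrained nondiagonal boundaries.

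Here we determine this term for all such boundaries and all integers $\nu\ge4$. The results are (3.28)–(3.31). They contain (1.1) as the leading term of a special case, and they cover all the interacting chains of [1]; the case $\nu=2$ is a free-fermion model [18].

The derivation is a proof for the finite chain, as in [19] for the leading term of the closed chain. It builds on the dilogarithm method of Klümper and Pearce [20], on the work of Bazhanov, Lukyanov and Zamolodchikov on nonlocal charges [21], and on the ODE/IM correspondence of Dorey and Tateo [22]. Positive solutions of Y-systems were treated rigorously in [23]. The analyticity properties that such methods usually assume are proved here.

Section 2 recalls the functional relations. Section 3 derives the finite-size correction. Section 4 compares it with the numerical data of [1], and Section 5 contains a discussion.

## 2 Functional relations

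Let $\nu=p+1\ge4$ be an integer, and set
$$\mu=\frac\pi\nu,\quad \eta=i\mu,\quad h=\frac\nu p,\quad \kappa=\frac2p=2h-2<1,\quad \gamma=\frac\pi p,\quad v=\nu\sin\mu .$$
The Hamiltonian is
$$\begin{aligned}H={}&\frac12\sum_{k=1}^{N-1}\left(\sigma^x_k\sigma^x_{k+1}+\sigma^y_k\sigma^y_{k+1}+\cos\mu\,\sigma^z_k\sigma^z_{k+1}\right)+\frac{\sin\mu\,\big[\sigma_1^x+\cos(\mu a_-)\sinh\beta_-\,\sigma_1^z\big]}{2\sin(\mu a_-)\cosh\beta_-}\\&+\frac{\sin\mu\,\big[(-1)^{N+1}(\cos\theta\,\sigma_N^x+\sin\theta\,\sigma_N^y)-\cos(\mu a_+)\sinh\beta_+\,\sigma_N^z\big]}{2\sin(\mu a_+)\cosh\beta_+}.\end{aligned}\tag{2.1}$$
Up to a rotation about the $z$ axis, real $\theta,\beta_\pm$ and $0<a_\pm<\nu$ give all pairs of fields with nonzero transverse components. The model of [1] has $\beta_\pm=0$, with $\theta=0$ for odd $N$ and $\theta=\pi$ for even $N$. We put
$$b_{1,2}=\tfrac{i\pi}2-i\mu a_\mp,\qquad b_{3,4}=\beta_\mp .$$
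In the proof we allow complex $\theta$, and complex $b_i$ with $|{\rm Im}\,b_i|<\pi/2$.

We use a spectral parameter $x$ together with $y=\nu x$. The notation $f^{[k]}$ means the shift $x\to x+k\eta/2$, that is $y\to y+ik\pi/2$, and $f^\pm=f^{[\pm1]}$. The strip $|{\rm Im}\,y|\le\pi/2$ is called $\Sigma$. Define
$$\phi=\sinh2x\,\sinh^{2N}x,\qquad B=16\prod_{i=1}^4\cosh(x+b_i)\cosh(x-b_i),$$
$$R_j=\phi^{[j+1]}\phi^{[-j-1]}\,B^{[1-j]}B^{[3-j]}\cdots B^{[j-1]},\qquad \delta=\frac{R_1}{\sinh(2x+\eta)\sinh(2x-\eta)} .$$

Let $\Lambda(x)$ be an eigenvalue of Sklyanin's transfer matrix at $u=x-\eta/2$, normalized as $(-1)^N$ times that of [6]. It is a polynomial in $\cosh2x$ with leading term $2^{1-N}\cos\theta\,\cosh^{N+2}2x$, and [7]
$$\Lambda(\tfrac\eta2)=8\cos\mu\,\sin^{2N}\!\mu\prod_i\cosh b_i,\qquad \Lambda(\tfrac{\eta+i\pi}2)=8\cos\mu\,\cos^{2N}\!\mu\prod_i\sinh b_i,\tag{2.2}$$
$$\Lambda^+\Lambda^-=\delta+O(x^{2N+2}),\tag{2.3}$$
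$$E=\frac{i\sin\mu}2\,\partial_x\ln\Lambda\big|_{x=\eta/2}-\frac N2\cos\mu+\frac{\sin^2\mu}{2\cos\mu}.\tag{2.4}$$
For generic inhomogeneities and boundary parameters, every solution of the inhomogeneous version of (2.2)–(2.3) is an eigenvalue [8, Theorem 2.1].

Fusion [24] gives odd trigonometric polynomials $T_0=\phi$, $T_1=\sinh2x\,\Lambda$, $T_2,\dots$, of degrees $2N+2+4j$. They obey
$$T_j^+T_j^-=R_j+T_{j-1}T_{j+1},\tag{2.5}$$
$$T_1^{[j+1]}T_j=\phi^{[j]}T_{j+1}^++B^{[j]}\phi^{[j+2]}T_{j-1}^-.\tag{2.6}$$
The root-of-unity relation of [5], given as (2.10)–(2.19) in [6], reads in these variables
$$T_\nu=B^{[\nu]}T_{\nu-2}+F\sinh2x\cosh^{2N}x,\tag{2.7}$$
$$F=2^{5-2\nu}\Big[\cos\nu\theta\,\sinh^2y\cosh^2y+(-1)^{N(\nu+1)}\Big(\sinh^2y\prod_i\cosh\nu b_i-\cosh^2y\prod_i\sinh\nu b_i\Big)\Big].$$

Let $s(y)=1/(2\pi\cosh y)$ and $\mathcal S[f]=\exp(s*\ln f)$, so that $\mathcal S[f]^+\mathcal S[f]^-=f$. If $f$ is holomorphic and bounded in $\Sigma$, with zeros $z$, the Poisson–Jensen formula gives for real $y$
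$$\ln|f|\le s*\ln|f^+f^-|+\sum_z\ln\Big|\tanh\frac{y-z}2\Big|.\tag{2.8}$$
Equality holds if $f$ has nonzero limits at both ends. We shall also use the fact that a solution of $r^+r^-=1$, free of zeros and poles on a closed strip of width $\pi$ and with $\ln|r|=O(|y|)$, equals $\pm1$.

Replacing $\Lambda$ by $\mathcal S[\delta]$ in (2.4) defines the sum of the bulk and boundary energies,
$$E_\infty=-\frac v{4\pi}\int_{-\infty}^\infty\frac{\cosh y}{\sinh^2y}\ln\frac{\delta(y/\nu)}{\delta(0)}\,dy-\frac N2\cos\mu+\frac{\sin^2\mu}{2\cos\mu}.\tag{2.9}$$

## 3 Finite-size correction

We write
$$E=E_\infty+\frac{\pi v}N\,\epsilon,\qquad e(\Theta)=\frac{h\Theta^2}{4\pi^2}-\frac1{24}.$$
An eigenvalue is *low-lying* if ${\rm Re}\,\epsilon$ is below a fixed constant. The angle $\theta$ is *regular* if $\sin(j\nu\theta)\ne0$ for $j=1,\dots,p$. All nonreal angles are regular.

In Sections 3.1–3.3, $\theta$ ranges over a compact set of regular values and the $b_i$ over a compact set. The constants $C,c$ do not depend on $N$ or on the low-lying eigenvalue. They also remain uniform as $a_-\downarrow0$ with $\beta_-=0$, which will be needed for odd $N$.

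At large $N$ the positive $y$ axis splits into three parts. The boundary parameters act in the *centre* $y=O(1)$, and the Casimir energy comes from the *kink* $y=\ln N+O(1)$. A long *plateau* lies between them. The correction we seek is the product of the two tails that enter the plateau from its ends.

### 3.1 Bounds for low-lying states

Define $g$ by $g(x+i\pi/2)=s*\ln\cosh^2x$, and let $G_j=g^{[j+1]}+g^{[2\nu-j-1]}$. Then $e^{g^++g^-}=-\sinh^2x$, and
$$e^{G_j^++G_j^-}=e^{G_{j-1}+G_{j+1}}=(\sinh^2x)^{[j+1]}(\sinh^2x)^{[-j-1]},$$
$$e^{G_{p-1}}=\cosh^2x,\qquad e^{-G_0}\sinh^2x=\tanh^2\frac y2 .\tag{3.1}$$

For $1\le j\le p$, the function $T_je^{-NG_j}/\cosh^{4j+2}x$ is holomorphic and bounded for $|{\rm Im}\,y|\le\pi$. Let $m_j$ be the supremum of its $\ln^+$ modulus over $\Sigma$. By (3.1) the corresponding $m_0$ is at most $C$. Apply (2.8) along every horizontal line of $\Sigma$, and use (2.5) and (2.7). This gives
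$$2m_j\le C+m_{j-1}+m_{j+1}\quad(j<p),\qquad m_p\le C+m_{p-1}.$$
Hence, for every eigenvalue,
$$|T_j|\le C\,|e^{NG_j}\cosh^{4j+2}x|\quad\text{in }\Sigma .\tag{3.2}$$

Next put $\tau=\Lambda/\mathcal S[\delta]$. It is even and holomorphic in $\Sigma$, with $\tau(\pm i\pi/2)=1$ and $\tau(\infty)=2\cos\theta$. It satisfies $\tau^+\tau^-=1+Y$, where $Y=\phi T_2/R_1$. By (3.2),
$$|Y|\le C\,|\tanh(y/2)|^{2N-1}\quad\text{in }\ \Omega:\ |{\rm Im}\,y|\le c\min(1,|{\rm Re}\,y|).$$
One power is given up to cover $a_-\downarrow0$, where we have only $|B|\ge c|x|^2$ in $\Omega$.

Continue (2.8), written for $\ln[\tau(y)\overline{\tau(\bar y)}]$, to $y=i\pi/2$ and differentiate. We obtain
$$\frac{2\pi}N{\rm Re}\,\epsilon=\sum_z{\rm Re}\frac1{\cosh z}-\frac1{2\pi}\int\frac{\cosh y}{\sinh^2y}\ln|1+Y|\,dy .\tag{3.3}$$
The terms of the sum are nonnegative, and the positive part of the integral is $O(1/N)$. For a low-lying state, therefore, the sum and the negative part of the integral are also $O(1/N)$.

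A zero with $|{\rm Re}\,z|\le\ln N-C$ would then have $z+i\pi/2$ or $z-i\pi/2$ in $\Omega$. There $|Y|<1$, so no such zero exists. Formula (2.8) now bounds $\ln|\tau|$ on the real axis for $|y|\le\ln N-C$. For $|{\rm Re}\,y|\ge1$ in this range, $\ln|\tau|$ is bounded above in $\Sigma$, and hence bounded on the edges of $\Sigma$. Harnack's inequality bounds it in between.

Subtract from $\ln\tau$ the convolution of $s$ with $\ln(1+Y)$, restricted to this range. The remainder is even and $i\pi$-antiperiodic, with bounded real part at the ends of the range. It is therefore a series in odd powers of $\cosh y$, with $k$th coefficient $O((C/N)^k)$. The convolution also equals $O(1/N)\cosh y+O(|\cosh y|^3/N^3)$. Differentiating at $i\pi/2$ identifies the first coefficient, so $\epsilon=O(1)$ and
$$\ln\tau=-\frac{2\pi\epsilon}N\cosh y+O\Big(\frac{|\cosh y|^3}{N^3}\Big),\qquad y\in\Sigma,\ |{\rm Re}\,y|\le\ln N-C.\tag{3.4}$$

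Finally we bound $T_1$ on the whole cylinder. Let $\mathcal G$ be the $i\pi\nu$-periodic function equal to ${\rm Re}\,G_1$ for $|{\rm Im}\,y|\le\pi$, and to ${\rm Re}(g^{[2]}+g^{[-2]})$ for $\pi\le{\rm Im}\,y\le p\pi$. By (3.1) it is continuous. It is harmonic except for a density $O(e^{-|{\rm Re}\,y|})$ on the lines ${\rm Im}\,y=\pm\pi$. Consider
$$\Phi=\ln\Big|\frac{T_1\sinh(x+\eta)\sinh(x-\eta)}{\sinh^8x}\Big|-N\mathcal G$$
outside $\Sigma$. It is at most $C$ on the edges of $\Sigma$. It is also at most $C$ on the slits ${\rm Im}\,y=\pm\pi$, $|{\rm Re}\,y|\le\ln N-C$, by $T_1^{[2]}T_1=R_1^++\phi^+T_2^+$, (3.2) and (3.4). Off the slits, $\Phi$ is subharmonic up to a line charge of bounded density and bounded mass. The maximum principle gives
$$\Phi\le C .\tag{3.5}$$

### 3.2 The plateau

On a fixed half-plane ${\rm Re}\,y>y_0$ we choose zero-free normalizations $\mathcal N_j=e^{NG_j}c_j$. The $c_j$ are independent of $N$ and asymptotic to positive multiples of $e^{(4j+2)x}$. We require
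$$\mathcal N_j^+\mathcal N_j^-=\mathcal N_{j-1}\mathcal N_{j+1}=R_j,\qquad \mathcal N_\nu=B^{[\nu]}\mathcal N_{\nu-2}.$$
To construct them, let
$$B_*=\prod_{k=1}^{\nu}B^{[\nu+2k]}=2^{8-4\nu}\prod_i\sinh(y+\nu b_i)\sinh(y-\nu b_i),$$
and take $c_{p-1}=\sinh2x\,\sqrt{B_*}/B^{[\nu]}$. Solve the equation for $\ln c_p$ term by term in $e^{-2x}$, allowing terms $xe^{-2kx}$. The other $c_j$ follow recursively, and the equations are consistent because $R_j^+R_j^-=R_{j-1}R_{j+1}$.

The functions $t_j=T_j/\mathcal N_j$ then obey
$$t_j^+t_j^-=1+t_{j-1}t_{j+1},\qquad t_0^+t_0^-=1,\qquad t_\nu=t_{\nu-2}+w+w^{-1}.\tag{3.6}$$
Here $w+w^{-1}=F/\sqrt{B_*}$, so $w^+=w^-$ and $w=e^{i\nu\theta}(1+O(e^{-2y}))$. At infinity $t_j\to\sin((j+1)\theta)/\sin\theta$. The differences $\ln t_0-2N\ln\tanh(y/2)$ and $\ln t_1-\ln\tau$ are $N$-independent series in $e^{-y},e^{-3y},\dots$.

Put $\mathcal U=t_1^+/t_0$ and $\mathcal V=t_1^-/t_0$. Equation (2.6) and its mirror image become
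$$t_{j+1}^++t_{j-1}^-=\mathcal U^{[j]}t_j,\qquad t_{j+1}^-+t_{j-1}^+=\mathcal V^{[-j]}t_j .\tag{3.7}$$
Taking $j=p$ and using (3.6) gives
$$\mathcal U(y+ip\pi)=\mathcal V(y).\tag{3.8}$$
By (3.5), $\mathcal U$ is bounded for $\pi/2\le{\rm Im}\,y\le(p-\frac12)\pi$. The recursions (3.7) generate $t_{k+l}^{[k-l]}$ from $t_0,t_1^\pm,t_2$, with coefficients $\mathcal U^{[2k]}$ and $\mathcal V^{[-2l]}$. Hence $t_j$ is bounded for $|{\rm Im}\,y|\le(j+1)\pi/2$ when $j\le p$.

The plateau is the range $y_0\le{\rm Re}\,y\le\ln N-C$, with midpoint $y_*=\frac12\ln N$. Let $\xi=|e^{-y}|+|e^y|/N$. On the band $3\pi/4\le{\rm Im}\,y\le\pi$, (3.4) gives
$$t_2=\mathcal U\,t_1^--1/t_0=\mathcal U+O(\xi).$$
Likewise $t_2=\mathcal V+O(\xi)$ on the mirror band. By (3.8), a smooth cutoff patches $t_2$ and $\mathcal U$ into a bounded function $\mathcal T$ of period $ip\pi$, with $\bar\partial\mathcal T=O(\xi)$.

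Split $\bar\partial\mathcal T$ at ${\rm Re}\,y=y_*$. Remove its left and right parts by Cauchy transforms with kernels proportional to $e^{k\kappa(y-y')}/(1-e^{\kappa(y-y')})$, taking $k=-1$ and $k=2$ respectively. These transforms are $O(\xi^{\kappa'})$ for any fixed $\kappa'$ with $\kappa<\kappa'<\min(1,2\kappa)$. What remains is a bounded Laurent series in $e^{\kappa y}$. Thus
$$\mathcal T=\mathcal T_0+\mathsf c(y)+O(\xi^{\kappa'}),\qquad \mathsf c(y)=\mathcal A\,(e^y/N)^\kappa+\mathcal B\,e^{-\kappa y},\tag{3.9}$$
with bounded constants $\mathcal T_0,\mathcal A,\mathcal B$.

For real $y$ the initial data of (3.7) are $t_0=O(\xi)$, $t_1^\pm=1+O(\xi)$ and $t_2=\mathcal T$. So, up to $O(\xi)$, $t_j$ is the tridiagonal determinant with diagonal $\mathcal T^{[2-j]},\mathcal T^{[4-j]},\dots,\mathcal T^{[j-2]}$ and unit off-diagonal entries. This holds on horizontal lines spaced by $\pi$. Since $\kappa'<1$, the Phragmén–Lindelöf principle extends the resulting expansion between these lines.

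Insert these determinants in the last equation of (3.6), near $y_*$. The terms linear in $\mathsf c$ cancel by cyclic symmetry. For regular $\theta$ we find
$$\mathcal T_0=2\cos\theta'+O(N^{-\kappa'/2}),\qquad \theta'=h\Theta,\quad \Theta\in\theta+2\pi\mathbb Z .$$
Consequently, for $y$ near $\Sigma$ with ${\rm Re}\,y=y_*+O(1)$,
$$t_j=\frac{\sin j\theta'}{\sin\theta'}\Big[1+U_j\,\mathsf c(y)+O(N^{-\kappa'/2})\Big],\qquad 1\le j\le p.\tag{3.10}$$
The $U_j$ are fixed by $U_1=0$, $U_2=1/(2\cos\theta')$ and the linearization of (3.6),
$$U_{j+1}+U_{j-1}=\frac{2\cos\gamma\,\sin^2j\theta'}{\sin(j-1)\theta'\,\sin(j+1)\theta'}\,U_j .$$
The solution is $U_j=-f_j\sin\theta'/(2D\sin\gamma)$, where
$$f_j=\cos\gamma\sin j\gamma\cot j\theta'-\sin\gamma\cos j\gamma\cot\theta',\qquad D=\sin(\theta'+\gamma)\sin(\theta'-\gamma).$$

The $f_j$ solve the recursion for every $\gamma$. Hence $W_j=f_j\partial_\gamma f_{j+1}-f_{j+1}\partial_\gamma f_j$ obeys $W_j-W_{j-1}=-\tan\gamma\,f_j(f_{j-1}+f_{j+1})$. Summing, and then setting $p\gamma=\pi$, gives
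$$2\sum_{j<p}f_jf_{j+1}=f_{p-1}f_p-\cot\gamma\,W_{p-1}=-\frac{pD\cos\gamma}{\sin^2\theta'}.$$
Therefore
$$2\sum_{j<p}U_jU_{j+1}=-\frac{p\cos\gamma}{4D\sin^2\gamma}.\tag{3.11}$$

To the right of $\ln N$, the same patching applied to $t_1$ and $\mathcal U^-$, with period $i\pi\nu$, gives $t_1=2\cos\theta+O(|Ne^{-y}|^{2/\nu})$. Along subsequences, the functions $t_j(y+\ln N)$ therefore converge near $\Sigma$, uniformly on right half-strips. The limit is a bounded solution of (3.6) with
$$t_0=\exp(-4e^{-y}),\qquad w=e^{i\nu\theta}.\tag{3.12}$$
We call this the *kink system*. The limits are nonzero at $+\infty$, so each $t_j$ has a bounded number of zeros near $\Sigma$ to the right of $y_*$.

### 3.3 Sum rule

Let $\mathcal D(u,u')$ be the primitive of $u'du$ on the curve $e^{u'}=1+e^u$ that equals $-{\rm Li}_2(-e^u)$ for real $u,u'$. This extended dilogarithm [25] is defined modulo $4\pi^2$, and
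$$\mathcal D(u+2\pi i,u')\equiv\mathcal D(u,u'),\qquad \mathcal D(u,u'+2\pi i)\equiv\mathcal D(u,u')+2\pi i(u+i\pi).\tag{3.13}$$

On the segment from $y-i\pi/2$ to $y+i\pi/2$, choose continuous logarithms $l_j=\ln t_j$, with $l_0^++l_0^-=0$. Put $u_j=l_{j-1}+l_{j+1}$ for $0<j<p$, and $u_0=l_1$, $u_p=l_{p-1}$. Let $\omega=\ln w$. Choose $L_\pm=\ln(1+w^{\pm1}t_{p-1})$ with $L_++L_-=l_p^++l_p^-$, which (3.6) allows. Define
$$P(y)=\sum_{j=1}^{p-1}\mathcal D(u_j,l_j^++l_j^-)+\sum_\pm\mathcal D(u_p\pm\omega,L_\pm)-\sum_{j=0}^p\Big[l_ju_j^-+\int_{y-i\pi/2}^{y}l_j^+\,du_j\Big].\tag{3.14}$$
The last sum has derivative $\sum_j(l_j^++l_j^-)\,\partial_yu_j$. Hence
$$\partial_yP=(L_+-L_-)\,\partial_y\omega .\tag{3.15}$$

We next follow the branches. Under $l_j\to l_j+2\pi i$ with $j\ge1$, accompanied by $L_\pm\to L_\pm+2\pi i$ if $j=p$, the dilogarithms and the last sum both change by $4\pi iu_j$. So $P$ is unchanged modulo $4\pi^2$. The remaining freedom $L_\pm\to L_\pm\pm2\pi i$ changes $P$ by $4\pi i\omega$.

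Suppose that a zero $z$ of $t_j$ crosses the upper or lower half of the segment, and let $z'=z\mp i\pi/2$ accordingly. The same computation shows that $P$ jumps by an integer multiple of $2\pi i(u_j(z')+i\pi)$. For $j=p$ there is an extra $\omega$ in the bracket. But $t_j^+t_j^-$ vanishes at $z'$, so $e^{u_j(z')}$ equals $-1$ for $j<p$ and $-w^{\pm1}$ for $j=p$.

Now move $y$ from $y_*$ to $+\infty$ along a horizontal line close to the real axis. Along a subsequence we can choose this line so that $t_j$ and $t_j^\pm$ stay away from zero. The logarithms then stay bounded and the number of jumps is bounded. Also $\omega=i\nu\Theta+O(e^{-2y})$. We conclude that
$$P(y_*)=P(\infty)+4\pi^2k_1+4\pi\nu\Theta\,k_2+O(1/N),\tag{3.16}$$
with bounded integers $k_1,k_2$.

To evaluate both sides, regard the dilogarithms as functions of their first arguments. At a constant solution, (3.14) is then stationary under arbitrary variations of the functions $l_j$.

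At infinity we have $t_j=\sin((j+1)\Theta)/\sin\Theta$ and $L_\pm=l_p\pm ip\Theta$. Along this family $dP=-2\nu p\,\Theta\,d\Theta$. As $i\Theta\to+\infty$, exactly $p$ of the dilogarithms have large argument, and each equals $u^2/2+\pi^2/6+o(1)$. This fixes the constant:
$$P(\infty)=\frac{p\pi^2}6-\nu p\,\Theta^2 .$$

At $y_*$ the dilogarithm with $j=1$ is negligible, and there are three contributions.

- The constant part of (3.10) is the same system with $\nu\to p$ and $\Theta\to\theta'$. It gives $(p-1)\pi^2/6-p(p-1)\theta'^2$.
- The terms bilinear in $l_0,l_1$ vanish on two series in $e^{-y},e^{-3y},\dots$. By (3.4) only the pairing of $-4Ne^{-y}$ with $-\pi\epsilon e^y/N$ survives. It gives $-4\pi^2\epsilon+O(1/N)$.
- The second variation, simplified with the linearized equations, is
$$2\sum_{j<p}U_jU_{j+1}\Big[\cos\gamma\;\mathsf c^2-\mathsf c\,\mathsf c^--\int_{y-i\pi/2}^y\mathsf c^+d\mathsf c\Big].$$
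The bracket equals $-2\gamma\sin\gamma\;\mathcal A\mathcal BN^{-\kappa}$.

By stationarity, the remaining error is $O(N^{-(\kappa+\kappa')/2})$. The integer $k_2$ can be absorbed by shifting $\Theta$ by a multiple of $2\pi p$, which leaves $\theta'$ unchanged modulo $2\pi$. With (3.11) we arrive at
$$\epsilon=e(\Theta)+m+\frac{\cot\gamma}{8\pi D}\,\mathcal A\,\mathcal B\,N^{-\kappa}+o(N^{-\kappa}).\tag{3.17}$$
This holds uniformly for all low-lying states, with $\Theta\in\theta+2\pi\mathbb Z$ and $m\in\mathbb Z$ bounded.

### 3.4 The boundary amplitude

We compute the limit of $\mathcal B$ for small imaginary $b_i$. A tilde refers to the chain with $N=0$, $\nu\to p$ and $b_i\to hb_i$, whose spectral parameter is $\tilde x=y/p$. Put
$$M_1=\sinh2x\,\mathcal S[\delta],\qquad M_2=\mathcal S[R_2/\tilde R_1],\qquad M_3=\phi M_2/M_1^- .$$
Then $M_3^+M_3^-=R_1^+/\tilde R_1$.

The zeros of $R_1^+$ and $\tilde R_1$ at $y=ip\pi/2\pm\nu b_i$ and $y=ip\pi/2\pm i\pi$ cancel in this ratio. The function $M_2$ has no zeros or poles for $|{\rm Im}\,y|<3\pi/2$, and $M_1$ has only a simple zero at the origin for $|{\rm Im}\,y|<\pi$. It follows that $M_3$ is holomorphic and zero-free for $\pi/2<{\rm Im}\,y<(p-\frac12)\pi$, with a simple pole at $i\pi/2$. It is therefore even about $ip\pi/2$. On the imaginary axis in this strip it has the sign $(-1)^N$, which comes from $\phi$.

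Consider the function equal to $T_2/M_2$ for $|{\rm Im}\,y|\le\pi$, and to $T_1^+/M_3$ for $\pi\le{\rm Im}\,y\le(p-1)\pi$. We have
$$\frac{T_2}{M_2}=\tau^-\,\frac{T_1^+}{M_3}-\frac{R_1}{\phi M_2}.$$
By (3.2), (3.4) and (3.5), this function is $O(e^{6|{\rm Re}\,\tilde x|})$ and its jumps tend to zero locally uniformly. Any limit is entire and is odd about both $0$ and $ip\pi/2$. It thus equals $\sinh2\tilde x\,\tilde\Lambda$, with $\tilde\Lambda$ quadratic in $X=\cosh2\tilde x$.

Equation (2.5), at $x=0$ with $j=2$ and at $x=i\pi/2$ with $j=1$, fixes the squares of $\tilde\Lambda$ at $X=\pm\cos\gamma$. Their signs follow from $T_2(\eta/2)=B(\eta/2)\phi(3\eta/2)$, from (2.2) and from the sign of $M_3$. Both values are $(-1)^N$ times those in (2.2) for the tilde chain. Moreover $t_2\to(1+O(e^{-y}))\,\tilde\Lambda/\mathcal S[\tilde\delta]$, so (3.9) fixes the leading coefficient. We obtain
$$\tilde\Lambda=2\cos\theta'(X^2-\cos^2\gamma)+4(-1)^N\Big[(X+\cos\gamma)\prod_i\cosh hb_i-(X-\cos\gamma)\prod_i\sinh hb_i\Big].\tag{3.18}$$
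On the other hand,
$$\mathcal S[\tilde\delta]=\tfrac14e^{4\tilde x}\Big(1+\frac{\sum_i\cosh2hb_i}{\cos\gamma}\,e^{-\kappa y}+O(e^{-\kappa'y})\Big).$$
Hence
$$\mathcal B\to8(-1)^N\Big(\prod_i\cosh hb_i-\prod_i\sinh hb_i\Big)-\frac{2\cos\theta'}{\cos\gamma}\sum_i\cosh2hb_i .\tag{3.19}$$

### 3.5 The lowest state at imaginary angle

Take $N$ even, $b_i=0$ and $\theta=i\vartheta$ with $\vartheta>0$. After rotating every second spin by $\pi$, $H$ is irreducible with nonpositive off-diagonal entries. By the Perron–Frobenius theorem its eigenvalue of lowest real part is simple. The corresponding $\Lambda$ has real coefficients and is continuous in $\vartheta$. We mark this state with a hat.

Put $S_j=T_j/\sinh2x$ for $j<p$, and $S_p=T_p/[\sinh2x\sinh(2x+\eta)\sinh(2x-\eta)]$. The latter is entire by (2.5) and (2.7). These equations take the form
$$S_j^+S_j^-=\mathcal P_j(S_{j-1},S_{j+1}),\qquad S_p^+S_p^-=\mathcal P_p(S_{p-1}).\tag{3.20}$$
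On the real axis each $\mathcal P_j$ is a polynomial with nonnegative coefficients and a positive constant term. We claim that no $\hat S_j$ with $1\le j\le p$ vanishes in $\Sigma$.

First let $\vartheta\to\infty$ at fixed $N$. Write $\Lambda\propto(\cosh2x+\cos\mu)\,\Pi(Z)$, where $Z=(\cosh2x-\cos\mu)/\varrho$. Choose $\varrho>0$ so that $\Pi$ is monic and $\Pi(0)=1$. Then $\varrho\to0$, and the $N$ equations (2.3) tend to
$$\Pi(Z)\Pi(-Z)=1-Z^{2N+2}.$$
This system has $2^N$ simple solutions and none at infinity. Each persists for large $\vartheta$, and under small changes of all parameters, including inhomogeneities. By [8] and continuity, each gives an eigenvalue.

By (2.4), $E\simeq-\sin^2\!\mu\;\Pi'(0)/\varrho$. The lowest state is thus the one with all zeros in ${\rm Re}\,Z<0$, which means outside $\Sigma$. This proves the claim for $\hat S_1$.

For $j\ge2$, $T_j/\cosh^j\vartheta$ tends to a positive multiple of
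$$\chi^{[j]}\chi^{[-j]}\prod_{|k|<j}\sinh(2x+k\eta),\qquad \chi=\sinh2x\,\sinh^Nx .$$
So the only zeros of $\hat S_j$ near $\Sigma$ are one simple imaginary zero close to each of $\pm\eta/2$. Letting $x\to0$ in (2.6) shows that $S_{j+1}(\eta/2)$ has the sign of $S_{j-1}(\eta/2)$. For $j=p-1$ one works to first order in $x$ and uses $\Lambda((\eta+i\pi)/2)=0$. Since $N$ is even, $S_0(\eta/2)$ and $S_1(\eta/2)$ are both positive. Hence these zeros lie outside $\Sigma$.

The claim defines an open set of $\vartheta$. This set is also closed: positivity in (3.20) keeps zeros away from the edges, and Hurwitz's theorem excludes interior zeros. So the claim holds for all $\vartheta>0$.

The lowest state is low-lying by (3.3). For it, $\mathcal T_0>0$, all logarithms in (3.14) are real on the real axis, and there are no jumps. Thus $\Theta=\theta$ and $m=0$ in (3.17). Any of its kink limits $\hat t_j$ is positive on the real axis and zero-free in $\Sigma$, and by (3.4)
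$$\ln t_1=-\pi e(\theta)\,e^y+o(e^y)\quad(y\to-\infty).\tag{3.21}$$

*This is the only bounded solution of the kink system that satisfies (3.21).* To see this, let $t_j$ be another, and set $m_j=\sup_{\mathbb R}\ln^+(|t_j|/\hat t_j)$. By (2.8) and positivity,
$$m_0=0,\qquad 2m_j\le m_{j-1}+m_{j+1},\qquad m_p\le m_{p-1}.$$
So all $m_j$ vanish. By (2.8), a zero of $t_1$ in $\Sigma$, or an interval on which $|1+t_0t_2|<1+t_0\hat t_2$, would give $\ln\hat t_1-\ln|t_1|\ge ce^y$ as $y\to-\infty$. This contradicts (3.21). Hence $t_2=\hat t_2$ and $t_1=\hat t_1$, and the other $t_j$ follow from (3.6).

### 3.6 The kink amplitude

Following [21, 22], we construct this solution from the equation
$$\psi''(z)=(\rho^2V+k^2)\psi,\qquad V=e^{\nu z}+e^{pz},\qquad k=\frac{\nu\theta}{2\pi},$$
where
$$\rho=\frac p\ell\,e^{-y+i\pi\nu/2},\qquad \ell=\frac{\sqrt\pi\;\Gamma(\frac{\nu+1}2)}{\nu\,\Gamma(\frac\nu2)} .\tag{3.22}$$
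For $\rho>0$, let $\Psi$ be the solution asymptotic to $(2\rho)^{-1/2}V^{-1/4}\exp(-\rho\int_{-\infty}^z\sqrt V)$ as $z\to+\infty$. Continue it analytically in $y$.

With $\langle f,g\rangle=i(fg'-f'g)$, the asymptotics give $\langle\Psi^+,\Psi^-\rangle=1$. Let $\mathcal M$ be the shift $z\to z+2\pi i$, and put $\check\Psi=\mathcal M\Psi^{[2\nu]}$. It decays in the same sector as $\Psi$. Comparing the two actions, with $\int_{-\infty}^0(e^{pz}-e^{\nu z})^{1/2}dz=2\ell/p$, gives $\check\Psi=\exp(4ie^{-y})\Psi$. Define
$$t_j=\langle\Psi^{[j+1]},\check\Psi^{[-j-1]}\rangle .$$
The Plücker identity and ${\rm tr}\,\mathcal M=2\cos2\pi k$ show that these functions solve (3.6) with (3.12).

Expand $\Psi$ in the Frobenius solutions $e^{\mp kz}(1+O(e^{pz}))$, with coefficients $Q_\pm$. As $\rho\to0$, the equation reduces to Bessel's equation and $Q_\pm\propto\rho^{\mp\theta/\pi}$.

As $\rho\to\infty$, a shift of $z$ turns the potential into $e^{pz}+\rho^{-\kappa}e^{\nu z}$. For $|\arg\rho|<\nu\pi/2$ there is a horizontal line on which this potential stays in a sector that avoids the negative axis. The Liouville–Green estimates [26] are thus uniform in closed subsectors. They give
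$$Q_\pm={\rm const}\cdot\rho^{\mp\alpha}\big(1+d_\pm\rho^{-\kappa}+o(\rho^{-\kappa})\big),\qquad \alpha=\theta'/\pi=h\theta/\pi .$$
In particular the $t_j$ are bounded in $\Sigma$, and $t_1\to1$ as $y\to-\infty$.

The coefficient $d_+$ is the integral of $e^{\nu z}$ against the diagonal Green function of the Bessel problem, minus the variation of the action. The integral converges because $\kappa<1$:
$$d_+=\Big(\frac p2\Big)^\kappa\int_0^\infty t^{1+\kappa}\Big(I_\alpha(t)K_\alpha(t)-\frac1{2t}\Big)dt=\Big(\frac p2\Big)^\kappa\frac{\Gamma(h)\,\Gamma(\frac12-h)\,\Gamma(h+\alpha)}{4\sqrt\pi\;\Gamma(1-h+\alpha)}.\tag{3.23}$$

It remains to check (3.21). For real $y$, a shift of $z$ by $-i\pi$ makes the potential $|\rho|^2\mathsf V$, with $\mathsf V=e^{\nu z}-e^{pz}$. The two solutions in $t_1$ decay along ${\rm Im}\,z=\pm2\pi/\nu$. These directions are joined by a steepest-descent path that crosses the negative real axis. Along it the next Liouville–Green term gives
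$$\ln t_1\simeq\frac1{|\rho|}\int\Big(\frac{k^2}{2\mathsf V^{1/2}}+\frac{\mathsf V''}{48\,\mathsf V^{3/2}}\Big)dz=-\frac1{|\rho|}\Big(k^2-\frac{\nu p}{24}\Big)\int_0^\infty\frac{dz}{\sqrt{\mathsf V}} .$$
Here we used $\mathsf V''=(\nu+p)\mathsf V'-\nu p\,\mathsf V$ and folded the path around the positive axis. The last integral equals $\pi/(\nu\ell)$, so (3.21) holds.

The solution just constructed is therefore $\hat t_j$. From $\mathcal U=(Q_+^{[3]}+Q_+^{[-1]})/Q_+^{[1]}$ on the line $\rho^{[1]}>0$, we read off the tail $\mathcal A=4(\ell/p)^\kappa d_+\sin\gamma\sin(\theta'+\gamma)$. The reflection and duplication formulas turn this into
$$\frac{\cot\gamma}{8\pi D}\,\mathcal A\to-\frac{\ell^\kappa\,\Gamma(h)^2}{4\pi^2}\,\frac{\Gamma(h+\alpha)\Gamma(h-\alpha)}{\Gamma(2h)} .\tag{3.24}$$
By the uniqueness in Section 3.5, this limit holds for every state with $\Theta=\theta=i\vartheta$ and $m=0$, for any $b_i$ and either parity of $N$.

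### 3.7 Casimir energy and its correction

For ${\rm Im}\,\theta>0$ the points $e(\theta+2\pi n)+m$ are distinct. By (3.17), for large $N$ the number of eigenvalues near each of them is constant on compact connected sets of parameters. By periodicity in $\theta$ it does not depend on $n$. We show that this number is $0$ for $m<0$ and $1$ for $m=0$.

For even $N$ we use the parameters of Section 3.5. The Perron–Frobenius property excludes $m<0$. Suppose that a second eigenvalue has $\epsilon\to e(\theta)$. It has the same kink limit as the lowest state, the same plateau values, and by (3.18) and (3.7) the same limit in the centre. Hence $r_j=S_j/\hat S_j\to1$ uniformly on every strip narrower than $\Sigma$.

The $S_j$ have no zeros near the edges either, because $\mathcal P_j\neq0$ near the real axis. Therefore $\ln r_j=s*\ln(\mathcal P_j/\hat{\mathcal P}_j)$. By (3.2) the constant term is at least a fixed fraction of $\hat{\mathcal P}_j$. Since $\int s=\frac12$, this gives
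$$\max_j\sup_{\mathbb R}|\ln r_j|\le q\,\max_j\sup_{\mathbb R}|\ln r_j|$$
with $q<1$. So $\Lambda=\hat\Lambda$, and the count is one.

For odd $N$, take $\beta_-=0$ and let $a_-\downarrow0$ at fixed $N$. The count does not change, because (3.17) is uniform. The first spin freezes. Half of the levels of $H+\sin\mu/(2\sin\mu a_-)$ go to $+\infty$, and the others tend to those of the chain with $N-1$ sites, $a_-=1$ and the same $\theta$. The identity
$$\mathcal S[k_a]\,\mathcal S[k_{a+1}]=k_{a+1/2},\qquad k_a=\sinh^2x+\sin^2\mu a,$$
shows that $E_\infty$ has the matching limit. The counts for odd $N$ thus equal those for even $N$.

For ${\rm Im}\,\Theta>0$, the eigenvalue near $e(\Theta)$ is consequently holomorphic in $\Theta$ and the $b_i$. By (3.17), $N^\kappa(\epsilon-e(\Theta))$ is locally bounded. By (3.19) and (3.24) it converges, along each parity of $N$, when $\Theta$ is imaginary and the $b_i$ are small and imaginary. This is a set of uniqueness for holomorphic functions, so Vitali's theorem gives convergence everywhere. The lower half-plane follows from $\theta\to-\theta$.

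For real parameters the limit is conveniently written in terms of
$$\lambda_\pm=\frac{\Gamma(h)}\pi\,\ell^{\,h-1}\,\sin\!\Big(\gamma\big(a_\pm-\tfrac12\big)+ih\beta_\pm\Big).\tag{3.25}$$
If $\zeta_\pm$ denotes the sine in (3.25), then
$$\sum_i\cosh2hb_i=2(|\zeta_-|^2+|\zeta_+|^2),\qquad \prod_i\cosh hb_i-\prod_i\sinh hb_i={\rm Re}(\zeta_-\bar\zeta_+).\tag{3.26}$$
Using $\cos\gamma=-\cos\pi h$, the limit is
$$\Xi(\Theta)=-\frac{\Gamma(h+\frac{h\Theta}\pi)\,\Gamma(h-\frac{h\Theta}\pi)}{\Gamma(2h)}\Big[\frac{\cos h\Theta}{\cos\pi h}\big(|\lambda_-|^2+|\lambda_+|^2\big)+2(-1)^N{\rm Re}(\lambda_-\bar\lambda_+)\Big].\tag{3.27}$$

Now let $\theta_0$ be any real angle. Remove from a half-plane ${\rm Re}\,z\le C$ small discs around the points $e(\theta_0+2\pi n)+m$ with $m\ge0$. Choose a small circle about $\theta_0$ on which $\theta$ is regular and the finitely many values allowed by (3.17) are distinct. The counts and the limit (3.27) then hold uniformly on this circle.

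For $z$ outside the discs, $\det\big(N(H-E_\infty)/(\pi v)-z\big)$ has no zero on the circle. Its number of zeros in $\theta$ inside the circle is therefore independent of $z$, and it vanishes as $z\to-\infty$. So the low-lying spectrum stays in the discs throughout the interior of the circle. Symmetric polynomials of the eigenvalues in one disc are holomorphic there, and the maximum principle carries their asymptotics inward. We have proved the following.

**Theorem.** *Let $\nu\ge4$ be an integer, let $\theta,\beta_\pm$ be real, and let $0<a_\pm<\nu$. As $N\to\infty$, the low-lying values of $\epsilon$ approach the set $\{e(\theta+2\pi n)+m:\ n\in\mathbb Z,\ m=0,1,\dots\}$.*

*Let $\Theta\in\theta+2\pi\mathbb Z$, and suppose that $e(\Theta)\ne e(\Theta+2\pi n)+m$ for all $n\neq0$ and $m\ge0$. Then exactly one level tends to $e(\Theta)$, and*
$$E=E_\infty+\frac{\pi v}N\Big[-\frac1{24}+\frac{h\Theta^2}{4\pi^2}+\frac{\Xi(\Theta)}{N^{2h-2}}+o(N^{2-2h})\Big].\tag{3.28}$$
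*For $|\theta|<\pi$ this gives the ground state, with $\Theta=\theta$.*

*Uniformly for $\theta$ near $\pi$, the two lowest levels satisfy*
$$\epsilon_0+\epsilon_1=e(\theta)+e(\theta-2\pi)+N^{2-2h}\big[\Xi(\theta)+\Xi(\theta-2\pi)+o(1)\big],\tag{3.29}$$
$$(\epsilon_1-\epsilon_0)^2=\frac{h^2}{\pi^2}(\theta-\pi)^2+N^{2-2h}\Big[\frac{2h}\pi(\theta-\pi)\big(\Xi(\theta)-\Xi(\theta-2\pi)\big)+o(1)\Big].\tag{3.30}$$
*In particular, at $\theta=\pi$,*
$$E_{0,1}=E_\infty+\frac{\pi v}N\Big[-\frac1{24}+\frac h4\mp\frac{|\lambda_-+(-1)^N\lambda_+|}{N^{h-1}}+o(N^{1-h})\Big].\tag{3.31}$$

The brackets in (3.29) and (3.30) are regular at $\theta=\pi$. Indeed $\Xi$ is even, and near $\pi$
$$\Xi(\theta)\simeq\frac{\pi\,|\lambda_-+(-1)^N\lambda_+|^2}{h(\theta-\pi)} .$$
This residue gives (3.31). Since $c_{\rm eff}=-24\epsilon$, the value $-24\,e(\pi N_H)$ reproduces (1.1).

## 4 Comparison with numerical results

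Tables 1 and 2 of [1] list $c_{\rm eff}$ at finite $N$ for $\nu=4$. In this case $h=4/3$ and $\ell=3\pi/16$, so that $\lambda_\pm\approx0.2383\,\sin\big(\frac\pi3(a_\pm-\frac12)\big)$.

For even $N$, with $a_+=2.29$ and $a_-=1.76$, (3.31) gives $c_{\rm eff}\simeq-7+11.00\,N^{-1/3}$. For odd $N$, with $a_+=2.10$ and $a_-=1.80$, (3.28) gives $c_{\rm eff}\simeq1-4.22\,N^{-2/3}$. The table sets these expressions against the published values. No parameter is fitted.

| $N$ | formula (1.1) | with the new term | data of [1] |
|---|---|---|---|
| 16 | −7 | −2.64 | −2.85 |
| 32 | −7 | −3.54 | −3.56 |
| 64 | −7 | −4.25 | −4.19 |
| 15 | 1 | 0.31 | 0.53 |
| 35 | 1 | 0.61 | 0.69 |
| 65 | 1 | 0.74 | 0.78 |

At the largest sizes the new term accounts for most of the distance from the conformal limit. The much slower convergence for even $N$ reflects the splitting of the doublet.

## 5 Discussion

We have obtained the Casimir energy and the next finite-size term for the open XXZ chain with general nondiagonal boundary terms, at anisotropy $\cos(\pi/\nu)$ with integer $\nu\ge4$. The leading term depends on the boundaries only through the angle $\theta$. This agrees with Affleck's picture [12], in which a transverse field pins the in-plane direction of the spins. The hole number of [1] is the winding $|\Theta|/\pi$ of that direction.

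The form of (3.27) has a field-theory check, which is independent of the proof. Perturb each boundary by a phase-slip operator of dimension $h$ and its conjugate [13, 14]. At second order, insertions on opposite boundaries give
$$\int_{-\infty}^\infty\frac{e^{\alpha t}\,dt}{(2\cosh\frac t2)^{2h}}=\frac{\Gamma(h+\alpha)\Gamma(h-\alpha)}{\Gamma(2h)},\qquad \alpha=\frac{h\Theta}\pi .$$
Insertions on the same boundary give this expression times $\cos\pi\alpha/\cos\pi h$. Thus (3.25) is the exact lattice coupling of that operator.

The coupling vanishes for a purely transverse field of strength $\cos(\mu/2)$. With this field at both ends, the corrections in (3.28) and (3.31) are absent.

Several questions remain open. We expect the same formulas, with $h=\pi/(\pi-\mu)$, for all $0<\mu<\pi/3$, but our proof uses the closure relation (2.7) and does not establish this. At $\nu=3$ the correction is of the same order as a shift of the length, and the integral (3.23) diverges. We have also not determined the multiplicities of the levels with $m\ge1$, or the higher terms of the expansion.
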